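\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ddb}{\partial\bar\partial}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\setlist{leftmargin=*}
\numberwithin{equation}{section}

\begin{document}
\title[A short proof of the stability of K\"ahler-Ricci expanders]{A short proof of the stability of asymptotically conical gradient K\"ahler-Ricci expanders}
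\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
L.~Chen proved that the normalized K\"ahler-Ricci flow, started at a possibly large perturbation of an asymptotically conical gradient K\"ahler-Ricci expander, converges at an optimal rate to another such expander. We give a short proof of this theorem. A logarithmic barrier turns the $C^0$ estimate of the potential directly into a two-sided bound for the metric, and all the weighted derivative estimates then follow from local regularity by scaling. The estimates use no symmetry of the initial data. We also show that the uniform positivity of the initial metric, which is used in the original proof, has to be included among the hypotheses.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Overview}
Let $(M,J,g)$ be a complete noncompact K\"ahler manifold of complex dimension $n\ge2$, with K\"ahler form $\omega$ and Ricci form $\rho_\omega$. If $X=\nabla^gf$ is a real holomorphic vector field and
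\begin{equation}\label{soliton}
\tfrac12\cL_Xg=\Ric(g)+g,\qquad\text{equivalently}\qquad i\ddb f=\rho_\omega+\omega,
\end{equation}
then $(M,g,X)$ is called a \emph{gradient K\"ahler-Ricci expander}. Equation \eqref{soliton} says that $g$ is a fixed point of the \emph{normalized K\"ahler-Ricci flow}
\begin{equation}\label{NKRF}
\partial_\tau\hat g=\tfrac12\cL_X\hat g-\Ric(\hat g)-\hat g.
\end{equation}
We consider the following class of expanders. It contains the Gaussian soliton and the examples of Cao \cite{Cao97}, Feldman-Ilmanen-Knopf \cite{FIK} and Conlon-Deruelle \cite{CD}.

\begin{definition}\label{AC}
A gradient K\"ahler-Ricci expander is \emph{asymptotically conical} if, for a point $p\in M$, the function $d_g(p,\cdot)^{2+k}|(\nabla^g)^k\Rm(g)|_g$ is bounded for each $k\in\N_0$.
\end{definition}

Chen \cite{Chen} determined the long time behavior of \eqref{NKRF} for a class of large perturbations of such an expander. The purpose of this article is to give a much shorter proof of that result.

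\subsection{Main results}
Throughout, $(M,g,X)$ is an asymptotically conical gradient K\"ahler-Ricci expander with asymptotic cone $(\cC,g_0)$. Its potential $f$ is normalized as in Lemma \ref{potential}, so that it is positive and grows quadratically. We write $g_\psi=g+\ddb\psi$ for the symmetric tensor associated with $\omega_\psi=\omega+i\ddb\psi$. For a tensor $V$, the notation $V=O_\infty(f^a)$ means that
\[
|(\nabla^g)^kV|_g\le C_kf^{a-\frac k2}\quad\text{for every }k\in\N_0.
\]

\subsubsection{Statement of main theorems}
The main theorem of \cite{Chen} is the following. Conditions I and II are recalled in Section \ref{initial}.

\begin{mtheorem}[Convergence theorem]\label{thmA}
Let $\psi_0$ satisfy Condition II. Then \eqref{NKRF} has a complete solution $g_\psi(\tau)=g+\ddb\psi(\tau)$, with $\psi\in C^\infty(M\times[0,\infty))$ and $g_\psi(0)=g_{\psi_0}$, and the following hold.
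\begin{enumerate}[label=\textnormal{(\alph*)}]
\item The metric $g_{\psi_0}$ is asymptotically conical, and its unique asymptotic cone is a K\"ahler cone $(\cC,g_0')$.
\item The flow converges to an asymptotically conical gradient K\"ahler-Ricci expander $(M,g_\infty,X)$, and:
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item for each $k\in\N_0$ there is a constant $C_k$ such that, on $M\times[0,\infty)$,
\begin{equation}\label{rate}
\begin{split}
|(\nabla^{g_\psi})^k\Rm(g_\psi)|_{g_\psi}&\le C_kf^{-1-\frac k2},\\
|(\nabla^{g_\psi})^k(g_\psi-g_\infty)|_{g_\psi}&\le C_ke^{-\tau}f^{-1-\frac k2};
\end{split}
\end{equation}
\item up to biholomorphism, $(M,g_\infty,X)$ is the only asymptotically conical gradient K\"ahler-Ricci expander whose asymptotic cone is $(\cC,g_0')$.
\end{enumerate}
\item If $|g_{\psi_0}-g|_g\to0$ at infinity, then $g_0'=g_0$ and $g_\infty=g$.
\end{enumerate}
\end{mtheorem}

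The proof passes through the second theorem of \cite{Chen}. We write $\dot\psi=\partial_\tau\psi$.

\begin{mtheorem}[Long time existence theorem]\label{thmB}
Let $\psi_0$ satisfy the metric and asymptotic parts of Condition I. Then \eqref{NKRF} has a complete solution $g_\psi(\tau)$, with $\psi\in C^\infty(M\times[0,\infty))$ and $\psi(0)=\psi_0$, such that
\[
|\dot\psi|+f^{\frac12}|\nabla^{g_\psi}\dot\psi|_{g_\psi}\le Ce^{-\tau},\qquad C^{-1}g\le g_\psi\le Cg,\qquad f|\nabla^gg_\psi|^2_g+|\Rm(g_\psi)|_{g_\psi}\le C
\]
on $M\times[0,\infty)$. For every $\alpha>0$, each covariant derivative of $\Rm(g_\psi)$ is bounded on $M\times[\alpha,\infty)$.
\end{mtheorem}

\begin{remark}
Two hypotheses are weaker here than in \cite{Chen}. There, Theorem \ref{thmA}(c) assumes $|(\nabla^g)^k(g_{\psi_0}-g)|_g=o(f^{-k/2})$ for all $k$, and Theorem \ref{thmB} assumes the Killing condition. The weight $f^{1/2}$ in Theorem \ref{thmB} is the one obtained in \cite[Section 4.2]{Chen}; it is misprinted as $f$ in the introduction of that paper.
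\end{remark}

\subsubsection{Initial conditions}\label{initial}
For $\psi_0\in C^\infty(M;\R)$ we put
\[
h:=\tfrac12X\psi_0-\psi_0.
\]

\begin{definition}[Condition I]
The function $\psi_0$ satisfies Condition I if
\begin{enumerate}
\item (metric part) $c_0g\le g_{\psi_0}\le c_0^{-1}g$ for some $c_0>0$;
\item (Killing part) $\cL_{JX}g_{\psi_0}=0$;
\item (asymptotic part) the functions $f^{-1}\psi_0$, $h$, $f^{\frac12}|\nabla^gh|_g$, $f^{\frac12}|\nabla^gg_{\psi_0}|_g$ and $|\Rm(g_{\psi_0})|_g$ are bounded.
\end{enumerate}
\end{definition}

\begin{definition}[Condition II]
The function $\psi_0$ satisfies Condition II if
\begin{enumerate}
\item (metric part) $g_{\psi_0}\ge c_0g$ for some $c_0>0$;
\item (Killing part) $\cL_{JX}g_{\psi_0}=0$;
\item (asymptotic part) the functions $f^{-1}\psi_0$, $h$ and $f^{\frac12}|\nabla^gh|_g$ are bounded, and
\[
g_{\psi_0}-g=O_\infty(1),\qquad\tfrac12\cL_Xg_{\psi_0}-g_{\psi_0}=O_\infty(f^{-1}).
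\]
\end{enumerate}
\end{definition}

Condition II implies Condition I.

\begin{remark}
In \cite{Chen} the metric part of Condition II is written as $g_{\psi_0}>0$. The bound $g_{\psi_0}\ge c_0g$ is presented there as a consequence, and is used throughout the proof. In fact it does not follow from the other hypotheses. Remark \ref{example} gives a counterexample, and shows that the conclusion of Theorem \ref{thmA} forces this bound. So Theorem \ref{thmA} covers all the initial data for which the original statement is true.
\end{remark}

\subsection{Stability of K\"ahler-Ricci flow on Einstein manifolds and expanders}
On a closed manifold with $c_1<0$, Cao \cite{Cao85} proved that the normalized flow converges to the K\"ahler-Einstein metric. Chau \cite{Chau} treated perturbations of complete noncompact K\"ahler-Einstein metrics, and Chau and Schn\"urer \cite{CS} treated decaying perturbations of Cao's expanders. Lott and Zhang \cite{LZ} studied parabolic blow-downs of K\"ahler-Ricci flows with conical asymptotics.

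The method of \cite{Chen} has since been adapted by Chen, Hallgren and Lavoyer \cite{CHL} to flows coming out of conical singularities. In \cite{Chen26}, Chen obtains weighted estimates and describes the blow-down limits for $JX$-invariant initial metrics that are sufficiently close to $g$ at infinity, but need not be asymptotically conical. Lavoyer and Thompson \cite{LT} prove the linear stability of $g$ and deduce a dynamical stability result for the Ricci flow. These are perturbative results, whereas Theorem \ref{thmA} has no smallness assumption. The only earlier proof of it that we know is the one in \cite{Chen}.

\subsection{Strategy of proof}
Like Chen, we start from Shi's solution and work with the equation
\begin{equation}\label{MA}
\dot\psi=\log\frac{\omega_\psi^n}{\omega^n}+\tfrac12X\psi-\psi,\qquad\psi(0)=\psi_0.
\end{equation}
Because of the drift term, bounds on $\dot\psi$ and $\psi-\psi_0$ do not control the volume form. For this reason, \cite{Chen} first estimates $|X|_{g_\psi}$, $|\nabla\dot\psi|$ and the moving Hamiltonian $f_\psi=f+\frac12X\psi$, and then runs Yau's second order estimate with the barrier $\psi/f_\psi$. Global weighted maximum principles are then applied to the Christoffel symbols, to each derivative of the curvature, and to each derivative of $\partial_\tau g_\psi$. Part (c) is deduced from the uniqueness theorem of \cite{Chen25}.

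Our main point is that the metric can be estimated immediately after $\psi-\psi_0$, with no information on $X\psi$ or on the volume form. We replace Chen's barrier by the bounded function
\[
W=\log\Big(1+a\,\frac{\psi-\psi_0}{f+K}\Big),
\]
with large constants $a$ and $K$. The drift heat operator applied to $W$ controls $f^{-1}$ times a \emph{proper} function of the eigenvalues of $g_\psi$, and $f^{-1}$ is exactly the size of the curvature terms in the Schwarz lemma. Absorbing a logarithmic determinant into a trace in this way is a familiar device on closed manifolds; see for instance \cite{SoW}. Logarithmic barriers for the K\"ahler-Ricci flow also occur in the local estimates of Chau and Lee \cite{CL}.

Once the metric is bounded, no further global derivative estimate is needed. A dilation brings each distant point to the link of the cone, where $e^\tau\dot\psi$ becomes a bounded solution of the heat equation along a uniformly parabolic flow. Local regularity then gives \eqref{rate}. Part (c) reduces to comparing the limit potential with $\pm\varepsilon f$.

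We quote Shi's existence theorem and the structure and uniqueness theorem of Conlon-Deruelle-Sun, as \cite{Chen} does. Otherwise we use only standard pointwise formulas and linear elliptic and parabolic theory. No result of \cite{Chen,Chen25,Chen26,CHL} is used, nor is any existence theorem for expanders.

\subsection{Outline of proof}
Section \ref{sec2} contains the background and the proof of Theorem \ref{thmA}(a). Section \ref{sec3} produces a short time solution of \eqref{MA}. Theorem \ref{thmB} is proved in Section \ref{sec4}, where the key step is Proposition \ref{C2}. Section \ref{sec5} completes the proof of Theorem \ref{thmA}.

\section{Preliminaries}\label{sec2}

Our conventions are $\Delta_\omega=\tr_\omega i\ddb$, $R_\omega=\tr_\omega\rho_\omega$ and $|\partial u|_g^2=\frac12|\nabla^gu|_g^2$.

\subsection{Self-similar solutions and normalized K\"ahler-Ricci flow}
For $t>0$, let $\Phi_t$ be the flow of $X$ at time $-\frac12\log t$. Then $\Phi_s\circ\Phi_t=\Phi_{st}$, and for any tensor $V$,
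\begin{equation}\label{dilate}
\partial_t\big(t\Phi_t^*V\big)=\Phi_t^*\big(V-\tfrac12\cL_XV\big).
\end{equation}
Hence $\hat g(\tau)$ solves \eqref{NKRF} if and only if $\gamma(t)=t\Phi_t^*\hat g(\log t)$ solves the K\"ahler-Ricci flow $\partial_t\gamma=-\Ric(\gamma)$. The fixed point $g$ corresponds to the self-similar solution $g(t):=t\Phi_t^*g$.

\subsection{The structure of asymptotically conical expanders}

\begin{theorem}[{\cite[Theorem A and Corollary B]{CDS}}]\label{CDS}
An asymptotically conical gradient K\"ahler-Ricci expander $(M,g,X)$ has a unique tangent cone at infinity, which is a K\"ahler cone $(\cC,g_0)$ with radial function $r$. There is a resolution $\pi:M\to\cC$ with $d\pi(X)=r\partial_r$ and
\[
|(\nabla^{g_0})^k(\pi_*g-g_0)|_{g_0}=O(r^{-2-k})\quad\text{as }r\to\infty,\text{ for all }k\in\N_0.
\]
The cone determines the expander up to biholomorphism.
\end{theorem}

We regard $r$ as a proper continuous function on $M$, and $g_0$ as a metric on $\{r>0\}$.

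\begin{lemma}\label{potential}
After adding a constant to $f$, we have
\begin{equation}\label{identity}
\tfrac12Xf=|\partial f|_g^2=f-R_\omega-n.
\end{equation}
With this normalization, $C^{-1}(1+r^2)\le f\le C(1+r^2)$ and $\Rm(g)=O_\infty(f^{-1})$.
\end{lemma}

\begin{proof}
Equation \eqref{identity} is the standard soliton identity \cite[Chapter 1]{Chow}. By Theorem \ref{CDS} it gives $f=\frac12|X|_g^2+O(1)=\frac12r^2+O(1)$, so $f$ attains its minimum. Adding the trace of \eqref{soliton} to \eqref{identity} gives $\Delta_\omega f+\frac12Xf=f$. Hence the minimum is nonnegative, and it is positive by the strong maximum principle. The last claim is Definition \ref{AC}, because $1+d_g(p,\cdot)$ is comparable to $1+r$.
\end{proof}

\begin{remark}\label{change}
If a metric $g'$ is uniformly equivalent to $g$ and $g'=O_\infty(1)$, then $\nabla^{g'}-\nabla^g=O_\infty(f^{-1/2})$. By the Leibniz rule, $\Rm(g')=O_\infty(f^{-1})$, and the notation $O_\infty$ has the same meaning for $g'$ as for $g$. In particular, on $\{r\ge\frac12\}$ we may state weighted estimates using $(g_0,r^2)$ in place of $(g,f)$.
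\end{remark}

Since $r\circ\Phi_t=t^{-1/2}r$ and $t\Phi_t^*g_0=g_0$, a covariant $m$-tensor $V$ satisfies
\begin{equation}\label{scaling}
r^k\big|(\nabla^{g_0})^k\big(t^{\frac m2}\Phi_t^*V\big)\big|_{g_0}=\Big(r^k|(\nabla^{g_0})^kV|_{g_0}\Big)\circ\Phi_t.
\end{equation}
Put $S=\{r=1\}$ and $U=\{\frac12\le r\le2\}$. By \eqref{scaling}, if $V=O_\infty(1)$, then the tensors $t^{m/2}\Phi_t^*V$, $0<t\le1$, are bounded in every $C^k(U)$. Conversely, if all their derivatives are bounded at the points of $S$, then $V=O_\infty(1)$.

\subsection{Geometric interpretation of Condition II}
The cone $g_0'$ is the limit of the dilations of $g_{\psi_0}$, as in \cite[Section 2.3]{Chen}.

\begin{prop}\label{cone}
If $\psi_0$ satisfies Condition II, then $h=O_\infty(1)$. Moreover, there is a K\"ahler cone metric $g_0'$ on $\cC$, with radial vector field $X$, such that $g_{\psi_0}-g_0'=O_\infty(f^{-1})$ on $\{r\ge1\}$. In particular, Theorem \ref{thmA}\textnormal{(a)} holds.
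\end{prop}

\begin{proof}
Let $V=\frac12\cL_Xg_{\psi_0}-g_{\psi_0}$. Then $\ddb h=V-\Ric(g)=O_\infty(f^{-1})$. By \eqref{scaling}, the functions $\Phi_t^*h$, $0<t\le1$, have complex Hessians bounded in every $C^k(U)$. They are also uniformly bounded, so interior estimates for $\Delta_{g_0}$ bound all their derivatives on $S$. Thus $h=O_\infty(1)$.

By \eqref{dilate} and \eqref{scaling}, on $\{r^2\ge t\}$ we have
\[
\big|(\nabla^{g_0})^k\partial_t(t\Phi_t^*g_{\psi_0})\big|_{g_0}=\big|(\nabla^{g_0})^k\Phi_t^*V\big|_{g_0}\le C_kr^{-2-k}.
\]
So $g_0':=\lim_{t\to0}t\Phi_t^*g_{\psi_0}$ exists in $C^\infty_{\rm loc}(\{r>0\})$, and integration over $t\in(0,1]$ gives the stated decay. Since $g_0'\ge c_0g_0$, the limit is a K\"ahler metric. It satisfies $t\Phi_t^*g_0'=g_0'$, that is, $\cL_Xg_0'=2g_0'$. It is also $JX$-invariant, so the one-form $g_0'(X,\cdot)=-\iota_{JX}\omega_0'$ is closed. These two facts give $\nabla^{g_0'}X=\mathrm{Id}$. Hence $r':=|X|_{g_0'}$ has unit gradient $X/r'$, and the flow of $X$ identifies $g_0'$ with the cone over the compact hypersurface $\{r'=1\}$. Finally $g_0'=O_\infty(1)$ on $\{r\ge1\}$ by homogeneity, so by Remark \ref{change} the decay of $g_{\psi_0}-g_0'$ also holds when measured with $(g_0',r')$. Every blow-down of $(M,g_{\psi_0})$ is therefore $(\cC,g_0')$.
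\end{proof}

\begin{remark}\label{example}
The metric part of Condition II cannot be weakened to $g_{\psi_0}>0$. On the Gaussian soliton $\C^2$, take $\psi_0=\chi-\frac12|z|^2$, where
\[
\chi=\big(1+|z_1|^2+|z_2|^2+|z_1|^4+|z_2|^4\big)^{1/2}.
\]
The function $2\log\chi$ is the pullback of the Fubini-Study potential by an immersion, so $\omega_{\psi_0}=i\ddb\chi>0$. The Killing part holds because $\chi$ is invariant under rotations. The asymptotic part holds because $\chi=(|z_1|^4+|z_2|^4)^{1/2}+O_\infty(1)$ on $\{|z|\ge1\}$, which gives $\psi_0=O_\infty(f)$ and $h=O_\infty(1)$. However, along $\{z_2=0\}$ one finds
\[
\chi_{2\bar2}=\frac1{2\chi},\qquad\frac{\Rm(g_{\psi_0})_{2\bar22\bar2}}{(\chi_{2\bar2})^2}=-\frac{\chi_{2\bar22\bar2}}{(\chi_{2\bar2})^2}=-8\chi+\frac2\chi.
\]
The curvature is unbounded, so \eqref{rate} fails at $\tau=0$.

In general, Theorem \ref{thmA}(b) implies $g_{\psi_0}\ge c_0g$. Indeed, \eqref{rate} at $\tau=0$ makes $g_{\psi_0}$ uniformly equivalent to $g_\infty$. The metrics $g_\infty$ and $g$ are uniformly equivalent as well, since by Theorem \ref{CDS} they are asymptotic to cone metrics with the same radial vector field $X$.
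\end{remark}

\subsection{Local regularity}
The next lemma is a known statement about Euclidean balls $B_R\subset\C^n$; for the metric, see Sherman-Weinkove \cite{ShW} and \cite[Theorem 2.2]{CLT}. We include the argument, following \cite[Section 2]{ShW}, in order to record the dependence of the constants. Here $\delta$ is the Euclidean metric and $D$ denotes spatial derivatives.

\begin{lemma}\label{local}
Let $0<\theta\le1$. On $\overline{B_1}\times[0,\theta]$, let $\gamma$ be a smooth K\"ahler-Ricci flow and $u$ a smooth solution of $\partial_tu=\Delta u:=\gamma^{p\bar q}\partial_p\partial_{\bar q}u$. Assume that $N^{-1}\delta\le\gamma\le N\delta$ and $|u|\le N$. Then on $B_{1/2}\times(0,\theta]$, for every $k\ge1$:
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $|D^k\gamma|+|D^ku|\le C(n,N,k)\,t^{-k/2}$;
\item $|D^k\gamma|+|D^ku|$ is bounded in terms of $n$, $N$, $k$ and bounds for finitely many derivatives of $\gamma(0)$ and $u(0)$. For $k=1$, their first derivatives suffice.
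\end{enumerate}
\end{lemma}

\begin{proof}
In coordinates the flow reads
\begin{equation}\label{coord}
\partial_t\gamma_{i\bar j}-\gamma^{p\bar q}\partial_p\partial_{\bar q}\gamma_{i\bar j}=-\gamma^{p\bar m}\gamma^{l\bar q}\,\partial_i\gamma_{l\bar m}\,\partial_{\bar j}\gamma_{p\bar q}.
\end{equation}
Let $\Gamma$ denote the Christoffel symbols of $\gamma$, and put $Z=|\Gamma|_\gamma^2+|\partial u|_\gamma^2$ and $Y=N\tr_\delta\gamma+u^2$. The trace of \eqref{coord} gives $(\partial_t-\Delta)Y\le-Z$. Calabi's identity for a flat background (\cite{PSS}, \cite[Section 2]{ShW}) and Bochner's formula give
\[
(\partial_t-\Delta)Z=-|\nabla\Gamma|^2-|\overline\nabla\Gamma|^2-|\nabla\partial u|^2-|\overline\nabla\partial u|^2.
\]
For a cutoff function $\eta\in C_c^\infty(B_1;[0,1])$ equal to $1$ on $B_{3/4}$, the Cauchy-Schwarz inequality yields $(\partial_t-\Delta)(\eta^2Z)\le CZ$. So $t\eta^2Z+(C+1)Y$ and $\eta^2Z+CY$ are subsolutions, and the maximum principle proves (i) and (ii) for $k=1$ on $B_{3/4}$.

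Each component of $\gamma$ now solves a scalar uniformly parabolic equation \eqref{coord} with bounded right-hand side. On successively smaller balls, the Krylov-Safonov estimate bounds $\gamma$ in a parabolic H\"older norm, the $W^{2,1}_p$ estimate does the same for $D\gamma$, and the Schauder estimates bound all derivatives of $\gamma$, and then of $u$; see \cite[Chapters IV and VII]{Lie}. Applied up to $t=0$, these linear estimates have constants independent of $\theta\le1$ and give (ii). Their interior versions give (i), after rescaling $B_{\sqrt t/2}(z)\times[\frac34t,t]$ to unit size.
\end{proof}

\section{Shi's solution}\label{sec3}

In Sections \ref{sec3} and \ref{sec4}, $\psi_0$ satisfies the metric and asymptotic parts of Condition I.

\subsection{Shi's solution to K\"ahler-Ricci flow}
The metric $g_{\psi_0}$ is complete and has bounded curvature, so the following theorem applies.

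\begin{theorem}[Shi \cite{Shi89,Shi97}; see {\cite[Theorem 2.1]{CLT}}]\label{Shi}
There are $T_{\max}\in(0,\infty]$ and a smooth K\"ahler-Ricci flow $\tilde g(t)$, $1\le t<e^{T_{\max}}$, with $\tilde g(1)=g_{\psi_0}$, whose curvature is bounded on $M\times[1,e^T]$ for each $T<T_{\max}$. If $T_{\max}<\infty$, then the curvature is unbounded on $M\times[1,e^{T_{\max}})$.
\end{theorem}

\subsection{Reduction to complex Monge-Amp\`ere equation}
We call a smooth function $\chi$ on $M\times[0,T]$ \emph{admissible} if $\chi-\psi_0$ is bounded and $g_\chi$ is uniformly equivalent to $g$ on $M\times[0,T]$.

\begin{lemma}\label{reduction}
Equation \eqref{MA} has a solution $\psi$ on $M\times[0,T_{\max})$ such that $\tilde g(t)=t\Phi_t^*g_\psi(\log t)$. In particular $g_\psi$ solves \eqref{NKRF}. For each $T<T_{\max}$, $\psi$ is admissible on $M\times[0,T]$.
\end{lemma}

\begin{proof}
Set
\[
\varphi(t)=\psi_0+\int_1^t\log\frac{\tilde\omega(s)^n}{\omega(s)^n}\,ds.
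\]
Then $\tilde g(t)=g(t)+\ddb\varphi(t)$, since the two sides agree at $t=1$ and have the same time derivative. Define $\psi$ by $\varphi(t)=t\Phi_t^*\psi(\log t)$. By \eqref{dilate}, it solves \eqref{MA}.

On $[1,e^T]$, the flows $\tilde g(t)$ and $g(t)$ have bounded curvature, so both stay uniformly equivalent to $g$. Pulling back by $\Phi_t^{-1}$, we see that $g_\psi$ is uniformly equivalent to $g$ on $[0,T]$. Moreover, $\varphi-t\Phi_t^*\psi_0$ vanishes at $t=1$, and its time derivative $\log(\tilde\omega(t)^n/\omega(t)^n)+\Phi_t^*h$ is bounded. So $\psi-\psi_0$ is bounded.
\end{proof}

\section{Proof of long time existence theorem \ref{thmB}}\label{sec4}

For an admissible function $\chi$, define the drift heat operator
\[
L_\chi=\partial_\tau-\Delta_{\omega_\chi}-\tfrac12X.
\]
We write $L=L_\psi$, where $\psi$ is given by Lemma \ref{reduction}.

\subsection{Uniform estimates of the potential}

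\begin{lemma}[Maximum principle]\label{MP}
Let $\chi$ be admissible, and let $Q$ be smooth and bounded above on $M\times[0,T]$. If $Q(\cdot,0)\le\Lambda$ for a constant $\Lambda$, and $L_\chi Q\le0$ wherever $Q>\Lambda$, then $Q\le\Lambda$.
\end{lemma}

\begin{proof}
By \eqref{soliton} and Lemma \ref{potential}, there is a constant $\kappa$ with $|L_\chi f|<\kappa f$. So $w=e^{\kappa\tau}f$ is positive and proper, and $L_\chi w>0$. If $\sup Q>\Lambda$, then for small $\varepsilon>0$ the function $Q-\varepsilon w$ attains a maximum larger than $\Lambda$. At the maximum point $\tau>0$ and $Q>\Lambda$, so $0\le L_\chi(Q-\varepsilon w)<0$, a contradiction.
\end{proof}

\begin{prop}\label{C0}
Let $A:=\sup_M|\log(\omega_{\psi_0}^n/\omega^n)+h|$. On $M\times[0,T_{\max})$,
\[
|\psi-\psi_0|\le A,\qquad|\dot\psi|\le Ae^{-\tau}.
\]
If $\psi_0$ is $JX$-invariant, then so is $\psi$.
\end{prop}

\begin{proof}
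Put $\cM(\chi)=\dot\chi-\log(\omega_\chi^n/\omega^n)-\frac12X\chi+\chi$. We claim that admissible functions $\chi_1,\chi_2$ satisfy
\begin{equation}\label{comparison}
|\chi_1-\chi_2|\le e^{-\tau}\sup_M|\chi_1(0)-\chi_2(0)|+(1-e^{-\tau})\sup_{M\times[0,T]}|\cM(\chi_1)-\cM(\chi_2)|.
\end{equation}
Indeed, $\log(\omega_{\chi_1}^n/\omega_{\chi_2}^n)\le\Delta_{\omega_{\chi_2}}(\chi_1-\chi_2)$ by concavity, so
\[
(L_{\chi_2}+1)(\chi_1-\chi_2)\le\cM(\chi_1)-\cM(\chi_2).
\]
Let $Q$ be $\chi_1-\chi_2$ minus the right-hand side of \eqref{comparison}, which we may assume finite. Then $L_{\chi_2}Q\le-Q$, so $Q\le0$ by Lemma \ref{MP}. Exchanging $\chi_1$ and $\chi_2$ proves the claim.

Comparing $\psi$ with the time-independent function $\psi_0$ gives $|\psi(s)-\psi_0|\le A(1-e^{-s})$. Comparing $\psi$ with $\psi(\cdot+s)$ then gives $|\psi(\tau+s)-\psi(\tau)|\le Ae^{-\tau}(1-e^{-s})$; now divide by $s$ and let $s\to0$. Finally, the flow of $JX$ preserves $J$, $\omega$ and $f$, because $\iota_{JX}\omega=-df$. Comparing $\psi$ with its pullbacks under this flow proves the last assertion.
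\end{proof}

\subsection{The second order estimate}
Let $\mu_1,\dots,\mu_n$ be the eigenvalues of $\omega_\psi$ with respect to $\omega$, and put
\[
H=\log\frac{\omega_\psi^n}{\omega^n}=\sum_j\log\mu_j,\qquad\Theta=\tr_{\omega_\psi}\omega=\sum_j\frac1{\mu_j}.
\]
From now on, all constants are independent of time.

\begin{lemma}\label{Schwarz}
Both $q=H$ and $q=\log\Theta$ satisfy $Lq\le Cf^{-1}(1+\Theta)$.
\end{lemma}

\begin{proof}
By \eqref{NKRF} and \eqref{soliton}, the derivation $\partial_\tau-\frac12\cL_X$ sends $\omega_\psi$ to $-\rho_{\omega_\psi}-\omega_\psi$, and $\omega$ to $-\rho_\omega-\omega$. Therefore
\[
(\partial_\tau-\tfrac12X)H=R_\omega-R_{\omega_\psi},\qquad(\partial_\tau-\tfrac12X)\Theta=\langle\rho_{\omega_\psi},\omega\rangle_{\omega_\psi}-\tr_{\omega_\psi}\rho_\omega.
\]
We also have $\Delta_{\omega_\psi}H=\tr_{\omega_\psi}\rho_\omega-R_{\omega_\psi}$. The Chern-Lu inequality \cite{Lu,Yau}, which holds pointwise for any two K\"ahler metrics, gives
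\[
\Theta\,\Delta_{\omega_\psi}\log\Theta\ge\langle\rho_{\omega_\psi},\omega\rangle_{\omega_\psi}-C(n)|\Rm(g)|_g\Theta^2.
\]
Subtracting, we obtain
\[
LH=R_\omega-\tr_{\omega_\psi}\rho_\omega,\qquad L\log\Theta\le C(n)|\Rm(g)|_g\Theta-\Theta^{-1}\tr_{\omega_\psi}\rho_\omega.
\]
It remains to use $|\tr_{\omega_\psi}\rho_\omega|\le C(n)|\Rm(g)|_g\Theta$ and $|\Rm(g)|_g\le Cf^{-1}$.
\end{proof}

\begin{prop}\label{C2}
There is a constant $C$ such that $C^{-1}g\le g_\psi\le Cg$ on $M\times[0,T_{\max})$.
\end{prop}

\begin{proof}
\emph{Step 1: the barrier.} By \eqref{soliton} and Lemma \ref{potential}, there is a constant $C_1$, depending only on the soliton, such that
\[
|\Delta_{\omega_\psi}f|\le C_1\Theta,\qquad|\partial f|^2_{g_\psi}\le C_1f\Theta.
\]
Set $a=(5C_1+1)/c_0$ and
\[
F=f+2aA,\qquad P=F+a(\psi-\psi_0),\qquad W=\log\frac PF.
\]
Proposition \ref{C0} gives $\frac12F\le P\le2F$, so $|W|\le\log2$. From \eqref{identity}, \eqref{MA} and $g_{\psi_0}\ge c_0g$ we get
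\begin{align*}
|(L+1)F|&=|2aA+n+R_\omega-\Delta_{\omega_\psi}f|\le C_1\Theta+C,\\
(L+1)(\psi-\psi_0)&=H+h-n+\tr_{\omega_\psi}\omega_{\psi_0}\ge H+c_0\Theta-C.
\end{align*}
Every positive function $G$ satisfies
\[
L\log G=\frac{(L+1)G}{G}-1+\frac{|\partial G|^2_{g_\psi}}{G^2}.
\]
We apply this to $P$ and to $F$, and subtract. The constants $-1$ cancel, and the term $|\partial P|^2_{g_\psi}$ has a favorable sign and can be dropped. This leaves
\begin{equation}\label{barrier}
\begin{split}
P\,LW&\ge(L+1)P-\frac PF\Big((L+1)F+\frac{|\partial f|^2_{g_\psi}}F\Big)\\
&\ge a(H+c_0\Theta)-C_1\Theta-4C_1\Theta-C\;=\;aH+\Theta-C.
\end{split}
\end{equation}

\emph{Step 2: the maximum principle.} Let $q$ be $H$ or $\log\Theta$. Since $P\le2F\le Cf$, Lemma \ref{Schwarz} gives a constant $b>0$ with $P\,Lq\le b(1+\Theta)$. By \eqref{barrier}, the function $Q=q-2bW$ satisfies
\[
P\,LQ\le b\,(C-\Theta-2aH)=b\Big(C-\sum_j\big(\mu_j^{-1}+2a\log\mu_j\big)\Big).
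\]
The function $\mu\mapsto\mu^{-1}+2a\log\mu$ is bounded below on $(0,\infty)$ and tends to $+\infty$ at both ends. So wherever $LQ>0$, all the $\mu_j$ lie in a fixed compact subset of $(0,\infty)$, and hence $Q\le\Lambda$ for a fixed constant $\Lambda$. We enlarge $\Lambda$ so that $Q(\cdot,0)\le\Lambda$. For each $T<T_{\max}$, the function $Q$ is bounded on $M\times[0,T]$ because $\psi$ is admissible. Lemma \ref{MP} therefore gives $Q\le\Lambda$ everywhere.

Thus $\Theta\le C$ and $H\le C$. The first inequality bounds each $\mu_j$ from below, and the second then bounds each $\mu_j$ from above.
\end{proof}

\subsection{The higher order estimates}

\begin{prop}\label{higher}
On $M\times(0,T_{\max})$, for all $k\in\N_0$,
\begin{equation}\label{smoothing}
|(\nabla^g)^kg_\psi|_g\le C_k(1-e^{-\tau})^{-\frac k2}.
\end{equation}
On $M\times[0,T_{\max})$, for $k=0,1$,
\begin{equation}\label{weighted}
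|(\nabla^g)^kg_\psi|_g+e^\tau|(\nabla^g)^k\dot\psi|_g\le C_kf^{-\frac k2}.
\end{equation}
Under Condition II, \eqref{weighted} holds for all $k\in\N_0$.
\end{prop}

\begin{proof}
Put $u=e^\tau\dot\psi$. Differentiating \eqref{MA} gives $Lu=0$. Since $u(0)=\log(\omega_{\psi_0}^n/\omega^n)+h$, estimate \eqref{weighted} holds at $\tau=0$ in the stated range of $k$; under Condition II this uses Proposition \ref{cone}. For $0<\lambda\le1$ and $\lambda\le t<\lambda e^{T_{\max}}$, consider the blow-downs
\[
\gamma_\lambda(t)=t\Phi_t^*g_\psi\big(\log\tfrac t\lambda\big),\qquad u_\lambda(t)=\Phi_t^*u\big(\log\tfrac t\lambda\big).
\]
By \eqref{dilate}, $\gamma_\lambda$ is a K\"ahler-Ricci flow and $u_\lambda$ solves the heat equation along it. Their initial values, at $t=\lambda$, are $\lambda\Phi_\lambda^*g_{\psi_0}$ and $\Phi_\lambda^*u(0)$. Propositions \ref{C0} and \ref{C2} give
\[
C^{-1}g(t)\le\gamma_\lambda(t)\le Cg(t),\qquad|u_\lambda|\le A.
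\]
Now fix $(x,\tau)$ with $\tau>0$.

\emph{Case 1: $r(x)\ge1$.} Let $t_1=r(x)^{-2}$ and $\lambda=e^{-\tau}t_1$, and write $x=\Phi_{t_1}(y)$ with $y\in S$. On $U$, the metrics $g(t)$, $0<t\le1$, are uniformly equivalent to $g_0$. By \eqref{scaling}, the initial values of $\gamma_\lambda$ and $u_\lambda$ are bounded independently of $\lambda$ in $C^1(U)$, and in every $C^k(U)$ under Condition II. Fix finitely many coordinate balls in $U$ whose concentric half-balls cover $S$, and apply Lemma \ref{local} in them on the time interval $[\lambda,t_1]$. This estimates
\[
\Big(|(\nabla^{g_0})^k\gamma_\lambda|_{g_0}+|(\nabla^{g_0})^ku_\lambda|_{g_0}\Big)(y,t_1)=r(x)^k\Big(|(\nabla^{g_0})^kg_\psi|_{g_0}+|(\nabla^{g_0})^ku|_{g_0}\Big)(x,\tau),
\]
where the equality is \eqref{scaling}. Part (ii) of the lemma bounds this quantity by $C_k$, which is \eqref{weighted}. Part (i) bounds it by $C_k(t_1-\lambda)^{-k/2}=C_kr(x)^k(1-e^{-\tau})^{-k/2}$, which gives \eqref{smoothing}.

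\emph{Case 2: $r(x)\le1$.} Let $\lambda=e^{-\tau}$, so that $\gamma_\lambda(1)=g_\psi(\tau)$ and $u_\lambda(1)=u(\tau)$. On the compact set $\{r\le2\}$, the metrics $g(t)$, $\frac12\le t\le1$, are uniformly equivalent to $g$. We apply Lemma \ref{local} in finitely many fixed coordinate balls, on the time interval $[\max(\lambda,\frac12),1]$. Its length is at least $\frac12(1-e^{-\tau})$, so part (i) gives \eqref{smoothing}, and also \eqref{weighted} when $\lambda\le\frac12$. When $\frac12\le\lambda\le1$, the initial values are uniformly bounded in every $C^k(\{r\le2\})$, and part (ii) gives \eqref{weighted}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
By Proposition \ref{C2} and \eqref{smoothing}, the curvature of $g_\psi$ and all its covariant derivatives are bounded on $M\times[\alpha,T_{\max})$ for each $\alpha>0$. Near $\tau=0$ the curvature is bounded by Theorem \ref{Shi}. So the curvature of $\tilde g$ is bounded, and $T_{\max}=\infty$. The remaining assertions are Proposition \ref{C2} and the cases $k=0,1$ of \eqref{weighted}.
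\end{proof}

\section{Proof of convergence theorem \ref{thmA}}\label{sec5}

Let $\psi_0$ satisfy Condition II. Part (a) was proved in Proposition \ref{cone}.

We first make $\psi_0$ invariant under $JX$ by averaging, as in \cite[Section 3.2]{Chen}. The flow of $JX$ consists of isometries of $g$ that preserve the proper function $f$, so its closure in the isometry group is compact. This compact group preserves $J$, $f$, $X$ and, by the Killing condition, $g_{\psi_0}$. Averaging $\psi_0$ over it leaves $g_{\psi_0}$ unchanged and replaces $h$ by its average, so Condition II is preserved. We may therefore assume that $JX\cdot\psi_0=0$. Let $\psi$ be the solution of \eqref{MA} given by Theorem \ref{thmB}. It is $JX$-invariant by Proposition \ref{C0}.

We shall use the following identity. If $\chi$ is a $JX$-invariant function, then $X^{1,0}\chi=\frac12X\chi$. Since $X^{1,0}$ is holomorphic, applying $\bar\partial$ gives
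\begin{equation}\label{Ham}
g_\chi(X,\cdot)=d\big(f+\tfrac12X\chi\big).
\end{equation}

\subsection{Convergence of the flow}

\begin{proof}[Proof of Theorem \ref{thmA}\textnormal{(b)}]
By \eqref{weighted}, the function $\psi_\infty=\psi_0+\int_0^\infty\dot\psi\,d\tau$ is smooth, and
\[
|(\nabla^g)^k(\psi(\tau)-\psi_\infty)|_g\le C_ke^{-\tau}f^{-\frac k2}\quad\text{for all }k\in\N_0.
\]
Put $g_\infty=g_{\psi_\infty}$. Then $e^\tau(g_\psi-g_\infty)=O_\infty(f^{-1})$, uniformly in $\tau$. By Proposition \ref{C2} and \eqref{weighted}, Remark \ref{change} applies to $g_\psi(\tau)$ uniformly in $\tau$, and also to $g_\infty$. This proves \eqref{rate}. It also shows that $g_\infty$ is a complete K\"ahler metric with the curvature decay of Definition \ref{AC}.

Letting $\tau\to\infty$ in \eqref{MA}, we obtain
\begin{equation}\label{limit}
\log\frac{\omega_{\psi_\infty}^n}{\omega^n}+\tfrac12X\psi_\infty-\psi_\infty=0.
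\end{equation}
Applying $\ddb$ and using \eqref{soliton} gives $\frac12\cL_Xg_\infty=\Ric(g_\infty)+g_\infty$. By \eqref{Ham}, $X$ is a gradient vector field for $g_\infty$. So $(M,g_\infty,X)$ is an asymptotically conical gradient K\"ahler-Ricci expander. Since $g_\infty-g_{\psi_0}=O_\infty(f^{-1})$, its asymptotic cone is $(\cC,g_0')$, and (ii) is the last assertion of Theorem \ref{CDS}.
\end{proof}

\subsection{Identification of the limit}

\begin{proof}[Proof of Theorem \ref{thmA}\textnormal{(c)}]
Suppose that $|g_{\psi_0}-g|_g\to0$ at infinity. Then the function $|g_0'-g_0|_{g_0}$ is dilation invariant and tends to $0$ at infinity, so $g_0'=g_0$. By the definition of $h$ and \eqref{Ham},
\[
4\psi_0+4h+2Xh=XX\psi_0=2(g_{\psi_0}-g)(X,X)=o(f).
\]
As $h$, $Xh$ and $\psi_\infty-\psi_0$ are bounded, it follows that $\psi_\infty=o(f)$.

Hence, for $\varepsilon>0$, the function $\psi_\infty-\varepsilon f$ attains its maximum. At a maximum point, $X\psi_\infty=\varepsilon Xf$ and $\omega_{\psi_\infty}\le\omega+\varepsilon\,i\ddb f\le(1+C\varepsilon)\omega$. There, \eqref{limit} and \eqref{identity} give
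\[
\psi_\infty-\varepsilon f\le n\log(1+C\varepsilon)-\varepsilon(R_\omega+n)\le C'\varepsilon.
\]
So $\psi_\infty\le\varepsilon(f+C')$ on all of $M$, with $C'$ independent of $\varepsilon$. For small $\varepsilon$, the same argument at a minimum point of $\psi_\infty+\varepsilon f$ gives $\psi_\infty\ge-\varepsilon(f+C'')$. Letting $\varepsilon\to0$, we conclude that $\psi_\infty=0$ and $g_\infty=g$.
\end{proof}

\begin{remark}
The Killing condition was used only to show that $g_0'$ is a cone metric, that the limit is gradient, and in part (c). Under the metric and asymptotic parts of Condition II alone, the flow still converges, with the estimates \eqref{rate}, to a complete K\"ahler metric satisfying $\frac12\cL_Xg_\infty=\Ric(g_\infty)+g_\infty$.
\end{remark}

\end{document}
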